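# Exponential return to equilibrium for the Boltzmann equation in a thermal medium: arbitrary coupling and large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fröhlich and Gang proved that a hard-sphere gas on the torus, coupled to a thermal medium, returns to equilibrium exponentially fast if the datum is smooth in $x$ and the strength $\kappa$ of the binary collisions is small in terms of the datum. We remove the smallness assumption. For every $\kappa\ge0$ and every datum of finite relative entropy, we construct a global renormalized solution with $H(f(t))\le\frac65e^{-\lambda t}H(f_0)$. The rate $\lambda$ is explicit, of optimal order, and independent of $\kappa$, the collision kernel and the datum. Every strong solution obeys the same bound, as does every weak solution satisfying the entropy inequality and the local balance of mass and momentum. No a priori bound on the solution is assumed.

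## 1. Introduction

### 1.1 The equation

Let $\mathbb T=(\mathbb R/2\pi\ell\mathbb Z)^3$, with Lebesgue measure $dx$ normalized to total mass one. Put
$$M(v)=(2\pi)^{-3/2}e^{-|v|^2/2},\qquad \langle v\rangle=(1+|v|^2)^{1/2},\qquad \mathcal T=\partial_t+v\cdot\nabla_x .$$
We study probability densities on $\mathbb T\times\mathbb R^3$ solving
$$\mathcal Tf=\mathcal Lf+\kappa Q(f,f),\qquad f(0)=f_0. \tag{1}$$
Any other total mass can be absorbed in $\kappa$. The medium acts through $\mathcal L=K-\nu$, where
$$Kf(v)=M(v)\int\sigma(v,w)f(w)\,dw,\qquad \nu(v)=\int\sigma(v,w)M(w)\,dw.$$
The collision operator is $Q=Q^+-Q^-$, where
$$Q^+(g,h)=\iint B\,g'h'_*\,dv_*d\omega,\qquad Q^-(g,h)=\iint B\,gh_*\,dv_*d\omega .$$
Here $\omega\in\mathbb S^2$, $v'=v-((v-v_*)\cdot\omega)\omega$ and $v_*'=v_*+((v-v_*)\cdot\omega)\omega$. We write $g'=g(v')$, $h_*=h(v_*)$, and so on.

We assume the following.

**(A1)** $B\ge0$ is a measurable function of $|v-v_*|$ and $|(v-v_*)\cdot\omega|$, and $\int B\,d\omega\le C\langle v-v_*\rangle$. This includes hard spheres.

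**(A2)** $\sigma\ge0$ is measurable and symmetric (detailed balance), and
$$\nu(v)\le C\langle v\rangle,\qquad \int\sigma(v,w)M(w)\langle w\rangle^2dw\le(\nu(v)+C)\langle v\rangle^2 .$$

**(A3)** There is $\gamma>0$ such that every probability density $p(v)$ with $\log(p/M)$ bounded satisfies
$$-\int\mathcal Lp\,\log\frac pM\,dv\ \ge\ \gamma\operatorname{Ent}(p),\qquad \operatorname{Ent}(p):=\int p\log\frac pM\,dv .$$

The mean force exerted by the medium on a particle is
$$b(v)=\int(w-v)\sigma(v,w)M(w)\,dw .$$
By (A2) and Cauchy–Schwarz, $|b|\le C\langle v\rangle^2$. By symmetry of $\sigma$, $b$ has mean zero under $M$. We can therefore fix $\beta$ such that
$$\beta\ge\gamma,\qquad \int bM\,dv=0,\qquad \int e^{|b|/\beta}M\,dv\le2. \tag{2}$$

**Example 1: the media of Fröhlich and Gang.** After rescaling $x$ and $v$ by $\sqrt2$, their kernel is $r_0(v,w)=M(v)\sigma(v,w)$, with $\sigma$ symmetric and
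$$C^{-1}\langle v-w\rangle\le\sigma(v,w)\le C\langle v-w\rangle. \tag{3}$$
More generally, suppose $\sigma$ is symmetric and $\gamma\le\sigma\le C\langle v-w\rangle$. Then (A2) is immediate. For (A3), put $\phi=p/M$. By Jensen's inequality,
$$-\int\mathcal Lp\log\phi=\frac12\iint\sigma M(v)M(w)\big(\phi(v)-\phi(w)\big)\log\frac{\phi(v)}{\phi(w)}\ge\gamma\Big(\operatorname{Ent}(p)-\int M\log\phi\Big)\ge\gamma\operatorname{Ent}(p).$$

**Example 2: a background gas of hard spheres.** Here $\mathcal Lf=Q(f,M)$ with the hard-sphere kernel. The Carleman representation gives $\sigma$. Condition (A2) follows from $MM_*=M'M_*'$ and $|v'|^2\le|v|^2+|v_*|^2$. Condition (A3) is the main theorem of Bisi, Cañizo and Lods [1].

For a probability density $f(x,v)$, set $\rho=\int f\,dv$ and
$$H(f)=\iint f\log\frac fM,\qquad H_x(f)=\int\rho\log\rho\,dx,\qquad H_v(f)=\int\rho\operatorname{Ent}(f/\rho)\,dx .$$
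These are nonnegative, and $H=H_x+H_v$.

### 1.2 Best previous results

- Fröhlich and Gang [8, Theorem 2.1] treat hard spheres under (3) and a bound on the derivatives of $r_0$. They assume $\sum_{|\alpha|\le8}\|\langle v\rangle^m\partial_x^\alpha f_0\|_{L^1}\le C$ with $m$ large, and $\kappa$ sufficiently small. They obtain exponential convergence in $L^1$, with a rate found by compactness.
- Evans and Pilakoutas [7] treat a background gas whose temperature may depend on $x$. They need no derivatives. Their data have a Gaussian upper bound, and the coupling must again be small in terms of the data.
- Bisi, Cañizo and Lods [1] allow every $\kappa$, but only for spatially homogeneous solutions.
- For $\kappa=0$, Cañizo, Cao, Evans and Yoldaş [2] give quantitative rates on the torus.
- Without a medium, the rates for general large data in [4, 10, 11] are conditional on uniform-in-time Sobolev or pointwise bounds on the solution.

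To my knowledge, no unconditional rate was known for (1) with general inhomogeneous data and arbitrary $\kappa$.

### 1.3 New results

A *renormalized solution* of (1), in the sense of DiPerna and Lions [5], is a family of probability densities $f\in C([0,\infty);L^1)$ with $f(0)=f_0$, $\sup_tH(f(t))<\infty$, $Q^\pm(f,f)/(1+f)\in L^1_{\rm loc}$, and
$$\mathcal T\log(1+f)=\frac{\mathcal Lf+\kappa Q(f,f)}{1+f}\quad\text{in distributions}.$$
A *strong solution* on $[0,T]$ is a nonnegative distributional solution $g\in C([0,T];L^1(\langle v\rangle^2dx\,dv))$ such that
$$\int_0^T\Big\|\int\langle v\rangle^3g\,dv\Big\|_{L^\infty_x}dt<\infty .$$

**Theorem 1.** *Assume (A1)–(A3), let $\kappa\ge0$ be arbitrary, and put*
$$\lambda=\frac{\gamma}{9(1+\beta\ell)^2}.$$

*(a) For every probability density $f_0$ with $H(f_0)<\infty$, equation (1) has a global renormalized solution such that, for all $t\ge0$,*
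$$H(f(t))\le\tfrac65\,e^{-\lambda t}H(f_0),\qquad \|f(t)-M\|_{L^1}\le2\sqrt{H(f_0)}\,e^{-\lambda t/2}. \tag{4}$$

*(b) Every strong solution with datum $f_0$ coincides with this solution on its interval of existence, and hence satisfies (4).*

*(c) Let $t_*=\max\{\gamma\ell^2/16,\ 1/(3\beta)\}$. There is a smooth datum $f_0\ne M$ such that, for every $\kappa$, the solution in (a) satisfies $H(f(t))\ge H(f_0)/16$ for all $t\le t_*$.*

We have $1/\lambda\le342(\beta/\gamma)^2t_*$, and multiplying $\mathcal L$ by a constant multiplies $\beta$ and $\gamma$ by that constant. Part (c) therefore shows that, for every $\kappa$, the time scale $1/\lambda$ has the optimal order in both the size of the torus and the strength of the medium.

Theorem 1 rests on the following statement, in which no collision operator appears.

**Theorem 2.** *Let $\gamma>0$, $\beta$ and $b:\mathbb R^3\to\mathbb R^3$ satisfy (2). Let $f(t)$, $0\le t<T\le\infty$, be probability densities, weakly continuous in $L^1$, with $f(0)=f_0$ and $H(f_0)<\infty$. Suppose that*
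$$H(f(t))+\gamma\int_s^tH_v(f(\tau))\,d\tau\le H(f(s)) \tag{E}$$
*for $s=0$ and almost every $s>0$, and all $t\in[s,T)$. Suppose also that, in distributions,*
$$\partial_t\rho+\operatorname{div}j=0,\qquad \partial_tj+\operatorname{div}P=F, \tag{M}$$
*where $(\rho,j,P,F)=\int(1,\,v,\,v\otimes v,\,b)f\,dv$. Then (4) holds on $[0,T)$.*

Theorem 2 thus also applies to non-cutoff Boltzmann, Landau or BGK collisions, and to a Fokker–Planck medium, for any solution satisfying (E) and (M).

The hypotheses of [8] also admit data of infinite entropy. The next result covers these, with no derivatives and no moments. Put
$$\bar h(v)=\operatorname*{ess\,sup}_x|h(x,v)|,\qquad \|h\|_{X_k}=\int\langle v\rangle^k\bar h\,dv .$$

**Theorem 3.** *Assume (A1), and let $\sigma$ be symmetric and satisfy (3). There are $c,C,\mu>0$, depending only on $\sigma,B,\ell$, with the following property. If $f_0\in X_0$ is a probability density and $\kappa\|f_0\|_{X_0}\le c$, then (1) has a global distributional solution $f\ge0$ with*
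$$\|f(t)-M\|_{X_0}\le Ce^{-\mu t}\|f_0-M\|_{X_0}.$$
*It is unique among solutions in $C([0,\infty);L^1)$ with $\sup_{t\le T}\|f\|_{X_0}+\int_0^T\|f\|_{X_1}dt<\infty$ for all $T$.*

Since $W^{4,1}(\mathbb T)\subset L^\infty(\mathbb T)$, Theorem 3 contains the main theorem of [8].

**Scope.** For large $\kappa$ we do not prove uniqueness or regularity of renormalized solutions. Nor do we claim (4) for an arbitrary renormalized solution, since (E) and (M) are not known to follow from the definition. The medium has a single temperature, so the nonequilibrium steady states of [7] are not treated.

### 1.4 Method and credit

We add to $H$ a multiple of $\frac d{dt}W_2^2(\rho,1)$, where $W_2$ is the quadratic Wasserstein distance. This corrector is due to Lu [14], who introduced it for linear Langevin dynamics. Monmarché and Wang [15] applied it to a linear relaxation model. The comparison inequality in Step 3 of Section 3 is the periodic analogue of one proved by Li and Lu [12] for paths of finite action.

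What we add is that the argument can be run from (E) and (M) alone. Equations (M) are linear in $f$, survive mollification, and do not contain $Q$. So neither regularity nor any estimate on $Q$ is needed. The force $b$, which grows quadratically for the media above, is controlled by $H_v$ because optimal displacements on the torus are bounded.

The compactness argument follows DiPerna and Lions [5] and Lions [13], and the weak–strong estimate is in the spirit of [13]. We give both in full. Theorem 3 uses a Doeblin bound of the kind found in [2, 7].

## 2. Quoted results

**(F1) Entropy.** For a probability density $p(v)$,
$$\int\phi\,p\,dv\le\operatorname{Ent}(p)+\log\int e^\phi M\,dv .$$
In particular, $H(f)$ bounds $\iint(|v|^2+|b|)f$. Pinsker's inequality states that $\|f-M\|_{L^1}^2\le2H(f)$, so the first bound in (4) implies the second. The functional $H$ is lower semicontinuous under weak convergence of measures. Both $H$ and $H_v$ are convex, by joint convexity of $(r,s)\mapsto r\log(r/s)$.

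**(F2) Periodic optimal transport** (Cordero-Erausquin [3], using Caffarelli's regularity theory). Let $\rho$ be a smooth positive probability density on $\mathbb T$. There is $\psi\in C^2(\mathbb T)$ such that, with $\xi=\nabla\psi$, the map $x\mapsto x-\xi(x)$ sends $\rho\,dx$ to $dx$, and
$$\int\rho|\xi|^2dx=W_2^2(\rho,1),\qquad |\xi|\le\sqrt3\,\pi\ell,\qquad A:=I-\nabla^2\psi>0,\qquad\det A=\rho .$$

**(F3) Talagrand's inequality.** For every probability density $\rho$ on $\mathbb T$,
$$W_2^2(\rho,1)\le2\ell^2\int\rho\log\rho\,dx .$$
Indeed, the logarithmic Sobolev inequality $\int\rho\log\rho\le\frac{\ell^2}2\int|\nabla\rho|^2/\rho$ holds on the circle of radius $\ell$ [6]. It tensorizes, and it implies the stated inequality by the Otto–Villani theorem [16].

**(F4) Velocity averaging** [9, 5]. Let $\Omega_R=(0,T)\times\mathbb T\times\{|v|<R\}$ with $T<\infty$. Suppose $(h_n)$ and $(\mathcal Th_n)$ are relatively weakly compact in $L^1(\Omega_R)$ for every $R$. Then $(\int h_n\psi\,dv)$ is relatively compact in $L^1((0,T)\times\mathbb T)$ for every $\psi\in C_c(\mathbb R^3)$.

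We also use the Dunford–Pettis theorem. Finally, if $h$ and $\mathcal Th$ are locally integrable, then $h$ is absolutely continuous along almost every characteristic, so the chain rule holds for $\mathcal T$.

## 3. Proof of Theorem 2

By (E) and (F1), $H(f(t))$ is bounded and $\rho,j,P,F\in L^\infty_tL^1_x$. Put $W(t)=\frac12W_2^2(\rho(t),1)$. We show that $W$ is Lipschitz and that
$$|W'|\le\ell H\quad\text{a.e.},\qquad\qquad W''\le4(1+\beta\ell)^2H_v-\tfrac12H\quad\text{in }\mathcal D'(0,T). \tag{5}$$

**Step 1: mollification.** Convolve $f$ in $t$ with a smooth probability density $\zeta_\varepsilon$ supported in $(-\varepsilon,\varepsilon)$, and in $x$ with the heat kernel of $\mathbb T$ at time $\varepsilon$. Call the result $f^\varepsilon$. On $(\varepsilon,T-\varepsilon)\times\mathbb T$ its moments $\rho,j,P,F$ are smooth and satisfy (M), and $\rho>0$.

In Steps 2–4 all quantities refer to $f^\varepsilon$. Let $p=f^\varepsilon/\rho$, a probability density in $v$. Let $u=j/\rho$ be its mean and $\Sigma=P/\rho-u\otimes u>0$ its covariance. The relative entropy of $p$ with respect to the Gaussian of mean $u$ and covariance $\Sigma$ is nonnegative. This reads
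$$|u|^2+\operatorname{tr}\Sigma-3-\log\det\Sigma\le2\operatorname{Ent}(p). \tag{6}$$
In particular $\int\rho|u|^2dx\le2H_v$. With $a=\partial_tu+u\cdot\nabla u$, equations (M) give
$$\rho a=F-\operatorname{div}(\rho\Sigma). \tag{7}$$

**Step 2: variations of $W$.** Fix $t$, and let $\xi$ and $A$ be given by (F2) for $\rho(t)$. Let $X_s$ be the flow of $u$ from time $t$ to time $t+s$, lifted to $\mathbb R^3$. It sends $\rho(t)$ to $\rho(t+s)$, and
$$X_s(x)=x+su+\tfrac{s^2}2a+O(|s|^3).$$
The map $x\mapsto(X_s(x),x-\xi(x))$ gives a coupling of $\rho(t+s)\,dx$ and $dx$. Hence
$$W(t+s)\le\frac12\int\rho\,|X_s(x)-x+\xi|^2dx=W(t)+s\int\rho\,\xi\cdot u\,dx+\frac{s^2}2\,\mathcal G(t)+O(|s|^3), \tag{8}$$
where
$$\mathcal G(t)=\int\rho\,(|u|^2+\xi\cdot a)\,dx .$$
The remainder is locally uniform in $t$, because $|\xi|\le\sqrt3\pi\ell$.

It follows that $W$ is locally Lipschitz, and that $W'=\int\rho\,\xi\cdot u\,dx$ wherever $W$ is differentiable. By (F3) and (6),
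$$|W'|\le(2\ell^2H_x)^{1/2}(2H_v)^{1/2}\le\ell H .$$

**Step 3: the stress term.** By (7) and integration by parts,
$$\mathcal G=\int\rho\big(|u|^2+\operatorname{tr}\Sigma-\operatorname{tr}(\Sigma A)\big)dx+\int\xi\cdot F\,dx .$$
Apply $r\ge1+\log r$ to the eigenvalues of $\Sigma^{1/2}A\Sigma^{1/2}$. Since $\det A=\rho$, this gives
$$\operatorname{tr}(\Sigma A)\ge3+\log\det\Sigma+\log\rho .$$
Together with (6), we obtain
$$\mathcal G\le2H_v-H_x+\int\xi\cdot F\,dx. \tag{9}$$

**Step 4: the force term.** For $y\in\mathbb R^3$ with $\beta|y|\le1$, (2) gives
$$\int e^{y\cdot b}M\,dv\le1+\beta^2|y|^2\sum_{k\ge2}\frac1{k!}\int\Big(\frac{|b|}\beta\Big)^kM\,dv\le1+\beta^2|y|^2 .$$
Let $\Gamma=\sqrt3\pi\beta\ell+4\beta^2\ell^2$, so that $\beta|\xi|/\Gamma\le1$. Applying (F1) with $\phi=\xi\cdot b/\Gamma$ gives, at each $x$,
$$\frac{\xi\cdot F}\rho\le\Gamma\operatorname{Ent}(p)+\frac{\beta^2|\xi|^2}\Gamma .$$
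Multiply by $\rho$, integrate, and use (F3):
$$\int\xi\cdot F\,dx\le\Gamma H_v+\frac{2\beta^2\ell^2}\Gamma H_x\le\Gamma H_v+\tfrac12H_x .$$
By (9) and $H_x=H-H_v$,
$$\mathcal G\le(\tfrac52+\Gamma)H_v-\tfrac12H\le4(1+\beta\ell)^2H_v-\tfrac12H .$$
Insert this bound in (8) and add the inequalities for $s$ and $-s$. Divide by $s^2$, integrate against a nonnegative test function of $t$, and let $s\to0$. This proves (5) for $f^\varepsilon$.

**Step 5: removing the mollifier.** By weak continuity, $f^\varepsilon(t)\to f(t)$ weakly as measures for each $t\in(0,T)$. Hence the functions $W$ converge pointwise and boundedly, and
$$\liminf_{\varepsilon\to0}H(f^\varepsilon(t))\ge H(f(t)).$$
By convexity and translation invariance,
$$H(f^\varepsilon)\le\zeta_\varepsilon*H(f),\qquad H_v(f^\varepsilon)\le\zeta_\varepsilon*H_v(f).$$
The first inequality in (5) therefore passes to the limit in integrated form. The second passes to the limit by Fatou's lemma. This proves (5) for $f$.

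**Step 6: conclusion.** Put
$$\theta=\frac\gamma{4(1+\beta\ell)^2},\qquad \mathcal E=H+\theta W'.$$
Since $\gamma\le\beta$, we have $\theta\ell\le1/16$. Thus $\frac{15}{16}H\le\mathcal E\le\frac{17}{16}H$ almost everywhere. By (E), $H'\le-\gamma H_v$ in distributions. Adding $\theta$ times the second inequality in (5) gives
$$\mathcal E'\le-\frac\theta2H\le-\frac{8\theta}{17}\,\mathcal E\le-\lambda\mathcal E .$$
So $e^{\lambda t}\mathcal E$ agrees almost everywhere with a nonincreasing function. For $s<t$ outside a null set,
$$H(f(t))\le\tfrac{17}{15}e^{-\lambda(t-s)}H(f(s))\le\tfrac65e^{-\lambda(t-s)}H(f_0).$$
Let $s\to0$, and extend the bound to every $t$ by lower semicontinuity. ∎

## 4. Approximate solutions

In Sections 4–6 we absorb $\kappa$ in $B$. Constants $C$ may depend on $\kappa$ and $f_0$, but they do not enter (4).

**The linear flow.** Define $S_t=\sum_{k\ge0}S_t^k$ by
$$S^0_th=e^{-t\nu(v)}h(x-tv,v),\qquad S_t^{k+1}=\int_0^tS^0_{t-s}KS_s^k\,ds .$$
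Since $KM=\nu M$, induction shows that the partial sums of $S_tM$ are at most $M$. Thus $S_t$ is a positive contraction on $Y=\{h:\ h/M\in L^\infty\}$, normed by $\|h/M\|_\infty$. For $h\in Y$, $S_th$ solves the linear equation $\mathcal Tf=\mathcal Lf$. As $\nu M\in L^1$, mass is conserved. In particular $S_tM=M$.

**Truncated collisions.** For $f\ge0$, let
$$\chi_n=\frac{\mathbf 1_{\{|v|^2+|v_*|^2\le n\}}}{1+(f+f_*+f'+f_*')/n}.$$
Define $Q_n^\pm(f)$ by replacing $B$ with $\chi_nB$ in $Q^\pm(f,f)$, and let $Q_n=Q_n^+-Q_n^-$. The kernel $\chi_nB$ is invariant under $v\leftrightarrow v_*$ and under $(v,v_*)\leftrightarrow(v',v_*')$. Hence $Q_n$ conserves mass, momentum and energy.

The function $r_1r_2/(1+(r_1+r_2+r_3+r_4)/n)$ is globally Lipschitz on $[0,\infty)^4$ and is at most $nr_1$. Therefore $Q_n$ is globally Lipschitz from the positive cone of $Y$ to $Y$. Moreover $Q_n^-(f)\le\Lambda f$ for some constant $\Lambda=\Lambda_n$.

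**Truncated data.** Let $f_0^n=c_n\min\{\max\{f_0,M/n\},nM\}$, with $c_n$ chosen so that the mass is one. By dominated convergence,
$$c_n\to1,\qquad f_0^n\to f_0\ \text{ in }L^1(\langle v\rangle^2dx\,dv),\qquad H(f_0^n)\to H(f_0).$$
For the last limit, note that truncating $\phi=f_0/M$ to $[1/n,n]$ does not increase $\phi\log\phi-\phi+1$.

**The approximate problem.** Picard iteration in the positive cone gives a global solution of
$$f_n(t)=e^{-\Lambda t}S_tf_0^n+\int_0^te^{-\Lambda(t-s)}S_{t-s}\big(Q_n(f_n)+\Lambda f_n\big)(s)\,ds .$$
It satisfies $\mathcal Tf_n=\mathcal Lf_n+Q_n(f_n)$. On bounded time intervals, $f_n/M$ lies between two positive constants and $|\mathcal Tf_n|\le C_n\langle v\rangle M$. We may therefore multiply the equation by $1$, $v$ and $\log(f_n/M)$ and integrate.

The first two multipliers give (M), because $\int v\,\mathcal Lf_n\,dv=\int bf_n\,dv$. The third, together with (A3), gives for all $s\le t$
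$$H(f_n(t))+\gamma\int_s^tH_v(f_n)\,d\tau+\int_s^t\!\!\iint e_n\,dx\,dv\,d\tau\le H(f_n(s)), \tag{10}$$
where
$$e_n=\frac14\iint\chi_nB\,(f_n'f_{n*}'-f_nf_{n*})\log\frac{f_n'f_{n*}'}{f_nf_{n*}}\,dv_*d\omega\ge0 .$$
Here and below, $\chi_n$ is evaluated at $f_n$. Theorem 2 now yields
$$H(f_n(t))\le\tfrac65e^{-\lambda t}H(f_0^n). \tag{11}$$
Finally, splitting the integral according to whether $f_n'f_{n*}'\le rf_nf_{n*}$ gives
$$Q_n^+(f_n)\le r\,Q_n^-(f_n)+\frac{4e_n}{\log r}\qquad\text{for every }r>1. \tag{12}$$

## 5. Proof of Theorem 1(a)

We work on $(0,T)$ with $T$ finite and arbitrary, and choose subsequences diagonally. Put
$$G_n=Kf_n+Q_n^+(f_n),\qquad N_n=\nu f_n+Q_n^-(f_n),\qquad m_n=\int\langle v\rangle f_n\,dv .$$
Then
$$\mathcal Tf_n=G_n-N_n,\qquad N_n\le C\langle v\rangle(1+m_n)f_n. \tag{13}$$
Let $\Theta_\delta(r)=r/(1+\delta r)$, with $\delta\in\{1,\frac12,\frac13,\dots\}$.

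**Step 1: weak compactness.** By (10) and (F1), the entropy and energy of $f_n(t)$ are bounded uniformly in $n$ and $t$. Hence $\{\langle v\rangle f_n(t)\}_{n,t}$ is equi-integrable and tight, and
$$\sup_{n,t}\big\|\langle v\rangle\big(f_n-\Theta_\delta(f_n)\big)(t)\big\|_{L^1}\to0\qquad(\delta\to0). \tag{14}$$
The operator $K$ is bounded from $L^1(\langle v\rangle dv)$ to $L^1(dv)$. So $(Kf_n)$, like $(m_n)$, is relatively weakly compact in $L^1$.

By (13),
$$\Theta_\delta'(f_n)N_n\le C\langle v\rangle(1+m_n)\Theta_\delta(f_n)\le C\delta^{-1}\langle v\rangle(1+m_n). \tag{15}$$
Thus $\Theta_\delta'(f_n)N_n$ is equi-integrable on each $\Omega_R$. So is $\Theta'_\delta(f_n)G_n$, by (12) with $r$ arbitrarily large, since $e_n$ is bounded in $L^1$. Hence $\mathcal T\Theta_\delta(f_n)$ is relatively weakly compact in $L^1(\Omega_R)$.

With (14), this shows that the functions $t\mapsto\iint f_n\varphi$ are equicontinuous for each $\varphi\in C_c^\infty(\mathbb T\times\mathbb R^3)$. Along a subsequence, therefore,
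$$f_n(t)\rightharpoonup f(t)\quad\text{in }L^1(\langle v\rangle dx\,dv)\quad\text{for every }t .$$
The limit is a weakly continuous family of probability densities with $f(0)=f_0$. By (11) and lower semicontinuity, it satisfies (4). It remains to show that $f$ is a renormalized solution.

**Step 2: velocity averages.** Apply (F4) to $\Theta_\delta(f_n)$, and use (14) and the energy bound. For every continuous $\psi$ with $|\psi|\le C\langle v\rangle$, we get
$$\int f_n\psi\,dv\to\int f\psi\,dv\quad\text{in }L^1((0,T)\times\mathbb T). \tag{16}$$
The sum $f_n+f_{n*}+f_n'+f_{n*}'$ is bounded in $L^1_{\rm loc}(dt\,dx\,dv\,dv_*d\omega)$. Passing to a further subsequence, we may thus assume that
$$\chi_n\to1\quad\text{a.e.},\qquad m_n\to m:=\int\langle v\rangle f\,dv\quad\text{a.e.}$$
The sets $E_k=\{(t,x):\sup_nm_n\le k\}$ then increase to a set of full measure.

**Step 3: collision terms on $E_k$.** The sequence $\mathbf 1_{E_k}\langle v\rangle\langle v_*\rangle f_nf_{n*}$ is relatively weakly compact in $L^1(dt\,dx\,dv\,dv_*)$. To see this, replace $f_n$ by $f_n^r=f_n\mathbf 1_{\{f_n\le r,\,|v|\le r\}}$. The new sequence is uniformly bounded, with support in a fixed bounded set. The error in $L^1$ is at most $2k\|\langle v\rangle(f_n-f_n^r)\|_{L^1}$, which tends to $0$ as $r\to\infty$, uniformly in $n$.

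Test against products $\varphi(t,x)\psi_1(v)\psi_2(v_*)$, with $\varphi$ bounded and $\psi_i\in C_c$. The averages in (16) are uniformly bounded on $E_k$, so the weak limit is $\mathbf 1_{E_k}\langle v\rangle\langle v_*\rangle ff_*$.

Since $\int B\,d\omega\le C\langle v\rangle\langle v_*\rangle$, and $\chi_n\to1$ boundedly almost everywhere, it follows that
$$\mathbf 1_{E_k}\chi_nBf_nf_{n*}\rightharpoonup\mathbf 1_{E_k}Bff_*\quad\text{in }L^1(dt\,dx\,dv\,dv_*d\omega).$$
The same holds with primes, because the collision map preserves measure. Integrating in $(v_*,\omega)$, we find that, weakly in $L^1(E_k\times\mathbb R^3)$,
$$G_n\rightharpoonup G:=Kf+Q^+(f,f),\qquad N_n\rightharpoonup N:=\nu f+Q^-(f,f). \tag{17}$$

**Step 4: the renormalized equation.** Along a further subsequence, let $f_\delta$, $G_\delta$, $N_\delta$ be the weak limits in every $L^1(\Omega_R)$ of
$$\Theta_\delta(f_n),\qquad \Theta_\delta'(f_n)G_n,\qquad \Theta_\delta'(f_n)N_n .$$
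Then $\mathcal Tf_\delta=G_\delta-N_\delta$, so
$$\mathcal T\log(1+f_\delta)=\frac{G_\delta-N_\delta}{1+f_\delta}. \tag{18}$$

All three limits increase as $\delta\downarrow0$, and $f_\delta\uparrow f$ by (14). For every $r>0$,
$$0\le1-\Theta_\delta'(f_n)\le2\delta r+\mathbf 1_{\{f_n>r\}} .$$
By (17), $G_n$ and $N_n$ are equi-integrable on $E_k\times\mathbb R^3$, while $\{f_n>r\}$ has measure at most $T/r$. Letting $n\to\infty$, $\delta\to0$ and $r\to\infty$ in this order shows that $G_\delta\uparrow G$ and $N_\delta\uparrow N$ almost everywhere on $E_k\times\mathbb R^3$. Since $k$ is arbitrary, this holds almost everywhere.

Let $e\in L^1$ be the density of the absolutely continuous part of a weak-$*$ limit of the measures $e_n\,dt\,dx\,dv$. Pass to the limit in (15), using the strong convergence of $m_n$. Pass to the limit also in (12), with $r=2$, after multiplying by $\Theta'_\delta(f_n)$. This gives, almost everywhere,
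$$N_\delta\le C\langle v\rangle(1+m)f_\delta,\qquad G_\delta\le Kf+2N_\delta+\frac{4e}{\log2}.$$
So $N_\delta/(1+f_\delta)$ and $G_\delta/(1+f_\delta)$ are dominated by a fixed function that is integrable on each $\Omega_R$. Dominated convergence in (18) gives the renormalized equation, together with $Q^\pm(f,f)/(1+f)\in L^1(\Omega_R)$.

This equation makes $\log(1+f)$ continuous in time with values in $L^1_{\rm loc}$. Since $\{f(t)\}$ is weakly continuous, equi-integrable and tight, Vitali's theorem gives $f\in C([0,\infty);L^1)$. ∎

## 6. Proof of Theorem 1(b) and (c)

### Part (b)

Let $g$ be a strong solution on $[0,T]$ with datum $f_0$. Put $k(t)=\|\int\langle v\rangle^3g\,dv\|_{L^\infty_x}$, so that $k\in L^1(0,T)$. By (A1) and (A2), both $Bgg_*(\langle v\rangle^2+\langle v_*\rangle^2)$ and $\langle v\rangle^2(Kg+\nu g)$ are integrable in all their variables.

Take the subsequence of Section 5. Put $z=f_n-g$, and let $\varsigma=1$ where $z\ge0$ and $\varsigma=-1$ elsewhere. Set
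$$Z=f_nf_{n*}-gg_*=f_{n*}z+gz_* .$$
Then
$$\mathcal Tz=\mathcal Lz+\iint\chi_nB(Z'-Z)\,dv_*d\omega-R_n,\qquad R_n=\iint(1-\chi_n)B(g'g_*'-gg_*)\,dv_*d\omega .$$
By dominated convergence, $\langle v\rangle^2R_n\to0$ in $L^1((0,T)\times\mathbb T\times\mathbb R^3)$.

Multiply the equation by $\varsigma\langle v\rangle^2$ and integrate. By (A2),
$$\int\varsigma\langle v\rangle^2\mathcal Lz\,dv\le\int\langle v\rangle^2\mathcal L|z|\,dv\le C\int\langle v\rangle^2|z|\,dv .$$
The symmetries of $\chi_nB$ and conservation of energy give
$$\iiint\chi_nB|Z'|\langle v\rangle^2\,dv\,dv_*d\omega=\iiint\chi_nB|Z|\langle v\rangle^2\,dv\,dv_*d\omega .$$
Also $|Z|-\varsigma Z\le2g|z_*|$. At each $x$, the collision term is therefore at most
$$2\iiint B\langle v\rangle^2g\,|z_*|\,dv\,dv_*d\omega\le Ck(t)\int\langle v\rangle|z|\,dv .$$
Hence
$$\frac d{dt}\|\langle v\rangle^2z\|_{L^1}\le C(1+k(t))\|\langle v\rangle^2z\|_{L^1}+\|\langle v\rangle^2R_n\|_{L^1}.$$
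Since $\|\langle v\rangle^2(f_0^n-f_0)\|_{L^1}\to0$, Grönwall's lemma gives $f_n(t)\to g(t)$ in $L^1$. Thus $g=f$ on $[0,T]$. ∎

### Part (c)

We give one datum for each of the two terms in $t_*$.

First take $f_0=(1+\cos(x_1/\ell))M$. Then $H(f_0)\le\int\rho_0(\rho_0-1)\,dx=\frac12$. By (M) and (6),
$$\Big|\frac d{dt}\int\rho_n\cos(x_1/\ell)\,dx\Big|\le\frac1\ell\int|j_n|\,dx\le\frac{\sqrt{2H_v(f_n)}}\ell .$$
By (10), $\int_0^\infty H_v(f_n)\,dt\le H(f_0^n)/\gamma$. Integrate, use Cauchy–Schwarz, and let $n\to\infty$:
$$\|f(t)-M\|_{L^1}\ge\int\rho(t)\cos(x_1/\ell)\,dx\ge\frac12-\Big(\frac t{\gamma\ell^2}\Big)^{1/2}.$$
For $t\le\gamma\ell^2/16$, Pinsker's inequality gives $H(f(t))\ge\frac1{32}\ge H(f_0)/16$.

Next take $f_0=M(v_1-1,v_2,v_3)$, for which $H(f_0)=\frac12$. By (M), (F1) and (2),
$$\Big|\frac d{dt}\iint v_1f_n\Big|\le\iint|b|f_n\le\beta\big(H(f_0^n)+\log2\big).$$
Hence $\iint v_1f(t)\ge\frac12$ for $t\le1/(3\beta)$. For these times, (6) gives
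$$H(f(t))\ge\frac12\Big(\iint v_1f(t)\Big)^2\ge\frac18\ge\frac{H(f_0)}{16}. \qquad∎$$

## 7. Proof of Theorem 3

We restore the factor $\kappa$. Constants now depend only on $\sigma,B,\ell$. By (3), $\nu$ is comparable to $\langle v\rangle$, and
$$Kh\ge c\,\mathbf 1_{\{|v|\le1\}}\int\nu h\,dw\qquad\text{for }h\ge0. \tag{19}$$
By monotone convergence, $S_t$ extends to a positive, mass-preserving operator on $L^1$.

**Step 1: gain of one moment.** For $0\le h\in Y$, integrate the linear equation over $\{|v|\le1\}$. By (19),
$$\frac d{dt}\iint_{|v|\le1}S_th\ge c\iint\langle v\rangle S_th-C\iint h .$$
Hence $\int_0^1\!\iint\langle v\rangle S_th\le C\iint h$, and this extends to all $0\le h\in L^1$.

Duhamel's formula therefore solves $\mathcal Tz=\mathcal Lz+\Phi$, for $L^1$ data and source, with $\langle v\rangle z$ integrable on bounded time intervals. Uniqueness and comparison hold in this class, since $\mathcal Tz\le\mathcal Lz$ implies $\frac d{dt}\iint z_+\le\iint\mathcal Lz_+=0$. In particular, $S_t$ is a semigroup.

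For $I=[t_1,t_2]$ of length at most one, put
$$[z]_I=\sup_I\|z\|_{X_0}+\int_I\|z\|_{X_1}dt .$$
We have $|S_th|\le S_t\bar h$, and $S_t\bar h$ does not depend on $x$. So $S_t$ is a contraction on $X_0$, and
$$[z]_I\le C\Big(\|z(t_1)\|_{X_0}+\int_I\|\Phi\|_{X_0}dt\Big). \tag{20}$$

**Step 2: decay in $X_0$.** Let $t_0=2+\sqrt3\pi\ell$ and $h\ge0$. Put $q_s=\int\nu S_s^0h\,dv$. Then
$$\int_0^1\!\!\int q_s\,dx\,ds=\iint(1-e^{-\nu})h\ge c\iint h .$$
For $\tau\in[t_0-1,t_0]$, (19) gives
$$S^1_\tau h(x,w)\ge c\,\mathbf 1_{\{|w|\le1\}}\int_0^1q_s\big(x-(\tau-s)w\big)\,ds .$$
A ball of radius $\tau-s\ge\sqrt3\pi\ell$ covers $\mathbb T$. Hence $\int S^1_\tau h(x,w)\,dw\ge c\iint h$ for almost every $x$. Using (19) again,
$$S_{t_0}h\ge S_{t_0}^2h\ge c_1\mathbf 1_{\{|v|\le1\}}\iint h .$$

Now let $h\in X_0$ have integral zero. Applying the last bound to $\bar h\pm h\ge0$ gives
$$|S_{t_0}h|\le S_{t_0}\bar h-c_1\mathbf 1_{\{|v|\le1\}}\|h\|_{X_0}.$$
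Thus $\|S_{t_0}h\|_{X_0}\le(1-c_2)\|h\|_{X_0}$ with $c_2>0$. By iteration, there is $\mu>0$ such that $\|S_th\|_{X_0}\le Ce^{-2\mu t}\|h\|_{X_0}$.

Define
$$[z]_\mu=\sup_{t\ge0}e^{\mu t}\|z\|_{X_0}+\int_0^\infty e^{\mu t}\|z\|_{X_1}dt .$$
Summing (20) over unit intervals gives $[S_\cdot h]_\mu\le C\|h\|_{X_0}$. So, if $z(0)$ and each $\Phi(t)$ have integral zero, Duhamel's formula gives
$$[z]_\mu\le C_0\Big(\|z(0)\|_{X_0}+\int_0^\infty e^{\mu t}\|\Phi\|_{X_0}dt\Big). \tag{21}$$

**Step 3: the nonlinear problem.** Since $|Q^\pm(g,h)|\le Q^\pm(\bar g,\bar h)$, (A1) gives
$$\|Q^\pm(g,h)\|_{X_0}\le C\big(\|g\|_{X_0}\|h\|_{X_1}+\|g\|_{X_1}\|h\|_{X_0}\big). \tag{22}$$
The equation for $z=f-M$ is $\mathcal Tz=\mathcal Lz+\Phi$, with
$$\Phi=\kappa\big(Q(M,z)+Q(z,M)+Q(z,z)\big),$$
and this source has integral zero.

Let $R=\|f_0\|_{X_0}\ge1$, so that $\|f_0-M\|_{X_0}\le2R$. If $\kappa R$ is small, (21) and (22) show that the Duhamel map is a contraction of the ball $[z]_\mu\le2C_0\|f_0-M\|_{X_0}$. This gives a global solution with the stated decay. It satisfies $[f]_I\le CR$ on every interval of length at most one.

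**Step 4: positivity and uniqueness.** The negative part $f_-$ satisfies
$$\mathcal Tf_-\le\mathcal Lf_-+\kappa\big(Q^+(f_-,|f|)+Q^+(|f|,f_-)+Q^-(f_-,|f|)\big).$$
If $f_-(t_1)=0$, then comparison, (20) and (22) give $[f_-]_I\le C\kappa R\,[f_-]_I$. For small $\kappa R$, this forces $f_-=0$ on successive unit intervals.

Let $g$ be another solution in the stated class, with $g(t_1)=f(t_1)$. By (20) and (22),
$$[g]_I\le CR+C\kappa\sup_I\|g\|_{X_0}\int_I\|g\|_{X_1}dt\le2CR$$
if $I$ is short enough. Then $[f-g]_I\le C\kappa R\,[f-g]_I$, so $f=g$ on $I$. Continuity in $L^1$ gives $f=g$ for all times. ∎

## References

1. M. Bisi, J. A. Cañizo, B. Lods, *Entropy dissipation estimates for the linear Boltzmann operator*, J. Funct. Anal. 269 (2015).
2. J. A. Cañizo, C. Cao, J. Evans, H. Yoldaş, *Hypocoercivity of linear kinetic equations via Harris's theorem*, Kinet. Relat. Models 13 (2020).
3. D. Cordero-Erausquin, *Sur le transport de mesures périodiques*, C. R. Acad. Sci. Paris Sér. I 329 (1999).
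4. L. Desvillettes, C. Villani, *On the trend to global equilibrium for spatially inhomogeneous kinetic systems: the Boltzmann equation*, Invent. Math. 159 (2005).
5. R. J. DiPerna, P.-L. Lions, *On the Cauchy problem for Boltzmann equations: global existence and weak stability*, Ann. of Math. 130 (1989).
6. M. Émery, J. E. Yukich, *A simple proof of the logarithmic Sobolev inequality on the circle*, Séminaire de Probabilités XXI (1987).
7. J. Evans, A. Pilakoutas, *Hypocoercivity for a thermostatted Boltzmann equation*, arXiv:2611.07999.
8. J. Fröhlich, Z. Gang, *Exponential convergence to the Maxwell distribution for some class of Boltzmann equations*, Comm. Math. Phys. 314 (2012); arXiv:1011.4194.
9. F. Golse, P.-L. Lions, B. Perthame, R. Sentis, *Regularity of the moments of the solution of a transport equation*, J. Funct. Anal. 76 (1988).
10. M. P. Gualdani, S. Mischler, C. Mouhot, *Factorization of non-symmetric operators and exponential H-theorem*, Mém. Soc. Math. Fr. 153 (2017).
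11. D. Lee, *Constructive trend to equilibrium for low-regularity Boltzmann and BGK equations*, arXiv:2611.23902.
12. B. Li, J. Lu, *Space-time HWI inequalities and the Wasserstein current for kinetic equations*, arXiv:2611.04831.
13. P.-L. Lions, *Compactness in Boltzmann's equation via Fourier integral operators and applications, I–III*, J. Math. Kyoto Univ. 34 (1994).
14. J. Lu, *A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics*, arXiv:2605.01933.
15. P. Monmarché, L. Wang, *On the entropic convergence for piecewise deterministic samplers: speedup and obstruction*, arXiv:2606.26086.
16. F. Otto, C. Villani, *Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality*, J. Funct. Anal. 173 (2000).
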